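\documentclass{amsart}
\usepackage{a4,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\GG}{\mathbb G}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\fg}{\mathfrak g}
\title[Orbital integrals on the Iwahori--Hecke algebra]{Orbital integrals on the Iwahori--Hecke algebra: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
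Let $G$ be a quasi-split reductive group over a non-archimedean local field, with no factor of type $E_7$ or $E_8$, and consider the invariant distributions supported on its parahoric subgroups. A theorem of Court\`es asserts, under conditions on the residue field, that their restrictions to the Iwahori--Hecke algebra are spanned by unipotent orbital integrals, and also by certain semisimple ones. We show that this fails when $G$ has an unramified factor of type ${}^2D_n$ ($n\geq4$) or ${}^2E_6$, and we give a short proof in all the other cases. The equality of the two spans, conjectured by Waldspurger, is proved under the original hypotheses. The argument rests on two minimisation problems in the Bruhat--Tits building.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, with residue field $k$ of characteristic $p$ and maximal unramified extension $F_{nr}$. Let $G$ be the group of $F$-points of a connected quasi-split reductive group. Fix an Iwahori subgroup $I$, and let $\cH$ be the algebra of compactly supported $I$-biinvariant functions.

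An element of $G$ is \emph{compact} if it fixes a point of the reduced building. We write $\cD_c$ for the space of invariant distributions supported on compact elements, and $\cD_{c,1}$ for the subspace of those supported on the union of the parahoric subgroups. The latter contains the orbital integrals $J(g,\cdot)$ of two kinds of elements:
\begin{itemize}
\item elements of \emph{regular reduction}: $g$ lies in the parahoric subgroup $K_T$ of a maximal unramified torus $T$, and is regular in the reductive quotient of every parahoric subgroup containing $K_T$;
\item unipotent elements, by which we mean elements of the unipotent radical of a parabolic $F$-subgroup.
\end{itemize}
Waldspurger \cite{W} conjectured that in the first case $J(g,\cdot)|_\cH$ depends only on the class of $T$, and that the two families span the same space of linear forms on $\cH$. The main result of Court\`es \cite{C} states that each family spans $\cD_{c,1}|_\cH$. Its hypotheses are the following two conditions and, for the unipotent family, that $p$ is \emph{good} for the root system of $G$ over $F_{nr}$.
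\begin{itemize}
\item[(C1)] Every maximal unramified torus contains an element of regular reduction.
\item[(C2)] $G$ has no factor of type $E_7$ or $E_8$.
\end{itemize}

That statement is false as it stands. The adjoint finite group of type ${}^2D_4$ has ten unipotent characters in the principal series, but only nine classes of maximal tori and, for odd $p$, nine unipotent classes. The missing hypothesis is:
\begin{itemize}
\item[(C3)] No factor of the adjoint group of $G$ is a Weil restriction of an unramified group of type ${}^2D_n$ ($n\geq4$) or ${}^2E_6$.
\end{itemize}
It holds for all split groups and all unitary groups. We prove the theorem under (C3) and disprove it whenever (C3) fails, so every case of the original statement is decided. Our references to \cite{C} are to the 2003 preprint, which we have not compared with the journal version.

Section 3 reduces the problem to parahoric subgroups. Let $\cH_0\subset\cH$ consist of the functions supported on the normalisers of the parahoric subgroups containing $I$.

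\begin{theo}\label{red}
An element of $\cD_c$ that vanishes on $\cH_0$ vanishes on $\cH$.
\end{theo}

Section 4 treats the semisimple integrals.

\begin{theo}\label{ss}
\begin{itemize}
\item[(a)] If $g\in T$ has regular reduction, then $J(g,\cdot)|_\cH$ depends only on the conjugacy class of $T$ (and on the choice of measures).
\item[(b)] Assume \textup{(C1)--(C3)}, and choose one such element $g_T$ for each class of maximal unramified tori. The $J(g_T,\cdot)|_\cH$ span $\cD_{c,1}|_\cH$. They form a basis if $G$ is split.
\end{itemize}
\end{theo}

Section 5 contains the main result, for which (C1) turns out to be unnecessary. It also contains Waldspurger's conjecture with exactly the hypotheses of \cite{C}, and the counterexamples.

\begin{theo}\label{main}
Assume \textup{(C2)}, \textup{(C3)} and that $p$ is good. The unipotent orbital integrals span $\cD_{c,1}|_\cH$.
\end{theo}

\begin{cor}\label{wald}
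Assume \textup{(C1)}, \textup{(C2)} and that $p$ is good. The unipotent orbital integrals and the orbital integrals of elements of regular reduction span the same subspace of $\cD_{c,1}|_\cH$.
\end{cor}

\begin{prop}\label{false}
If \textup{(C3)} fails, the orbital integrals of elements of regular reduction do not span $\cD_{c,1}|_\cH$. If moreover $p$ is good, neither do the unipotent ones.
\end{prop}

The plan of passing to finite groups, and the use of Lusztig's Fourier matrices there, come from \cite{C}, but no result of that paper is used. Our proof of Theorem \ref{red} is an extremal form of the gradient flow of He and Nie \cite{HN}, combined with the cyclic shifts of Geck and Pfeiffer \cite{GP}. It replaces the compact traces, Euler--Poincar\'e functions and density theorems of \cite{C}. It is known that the results of \cite{HN,He} give statements of this kind; see \cite{KT,Ob} for $GL_n$.

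The triangularity of unipotent orbital integrals against parahoric cosets goes back to Barbasch--Moy \cite{BM} and DeBacker \cite{D1,D2}, who use $\mathfrak{sl}_2$-triples and restrict $p$ further. For good $p$, \cite{C} uses Springer maps and the Bala--Carter classification over $F_{nr}$. Here we order unipotent elements of the finite quotients by the length of an optimal cocharacter in the sense of Kempf \cite{Ke} (compare \cite{CP}). The $p$-adic argument then takes place on one segment of the building, and no unipotent class of $G$ has to be classified. Finally, the distributions built in \cite{C} from cuspidal functions, and their gluing, are replaced by three orthogonal projectors on a finite-dimensional space.

\section{Preliminaries}

\subsection{Parahoric subgroups}

We use the standard facts of Bruhat--Tits theory \cite{BT,Ti}. Let $\cB$ be the reduced building. Let $S$ be a maximal split torus whose apartment $\cA$ contains the alcove $C$ of $I$. For $x\in\cB$, let $G_x$ be the parahoric subgroup, $G_x^+$ its pro-unipotent radical, and $\GG_x=G_x/G_x^+$. We write $g_x$ for the image in $\GG_x$ of $g\in G_x$. We use the same letter for a reductive $k$-group and for its $k$-points. In the subgroup $G^1$ generated by all parahoric subgroups, $G_x$ is both the stabiliser of $x$ and its own normaliser.

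Write $x\preceq y$ if $x$ is in the closure of the facet of $y$. This holds for all $y$ near $x$. In that case $G_y/G_x^+$ is a parabolic subgroup of $\GG_x$, with unipotent radical $G_y^+/G_x^+$ and reductive quotient $\GG_y$.

The space $V=X_*(S)\otimes\mathbb R$ acts on $\cA$ by translations. A vector $\nu\in V$ defines a parabolic subgroup $P_\nu=M_\nu U_\nu$ of $G$, and a parabolic subgroup $\PP_\nu=\MM_\nu\UU_\nu$ of $\GG_x$ for each $x\in\cA$. Signs are chosen so that $G_x\cap P_\nu$ fixes the half-line $x+\mathbb R_{\geq0}\nu$. Then $G_{x+\varepsilon\nu}/G_x^+=\PP_\nu$ for small $\varepsilon>0$.

The diagram of $\GG_x$ is a subdiagram of the local Dynkin diagram. By the tables of \cite{Ti}, (C2) therefore excludes factors of type $E_7$ and $E_8$ from every $\GG_x$, and (C3) excludes factors of type ${}^2D_n$ ($n\geq4$) and ${}^2E_6$. For the second point, note that Frobenius acts trivially on the local diagram of an absolutely simple quasi-split group unless the group is unramified and non-split. If $p$ is good for $G$, it is good for every $\GG_x$.

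\subsection{Three projectors}

Let $\GG$ be a connected reductive $k$-group, and let $R_\TT(\theta)$ be its Deligne--Lusztig characters. Put $R_\TT=R_\TT(1)$. On the class functions of $\GG$, with the usual product $\langle\,,\rangle$, consider the orthogonal projectors:
\begin{itemize}
\item $\sP$, onto the span of the \emph{principal series}, that is, of the irreducible characters with a vector fixed by a Borel subgroup;
\item $\sR$, onto the span of the $R_\TT$;
\item $\sE$, onto the functions supported on unipotent elements.
\end{itemize}
All three kinds of subspace are stable under Harish-Chandra induction and restriction. For the first two this follows from transitivity and the Mackey formula \cite{DM}. As induction and restriction are adjoint, the projectors commute with restriction.

The images of $\sP$ and $\sR$ lie in the span of the unipotent characters. We recall from \cite{DL} that $R_\TT$ and $R_{\TT'}$ are orthogonal unless $\TT$ and $\TT'$ are conjugate, and that $\sum_\theta R_\TT(\theta)$ is supported on unipotent elements. A combination $f$ of unipotent characters is orthogonal to $R_\TT(\theta)$ for $\theta\neq1$, and satisfies
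\begin{equation}\label{dl}
f(s)=\langle f,R_\TT\rangle\qquad\text{for regular }s\in\TT.
\end{equation}

\subsection{Compatible systems}

A \emph{system} is a $G$-equivariant family $\phi=(\phi_x)_{x\in\cB}$ of functions on the groups $\GG_x$ such that, for $x\preceq y$ and $g\in G_y$,
\begin{equation}\label{sys}
\phi_y(g_y)=\text{the mean of }\phi_x\text{ on }gG_y^+/G_x^+.
\end{equation}
In other words, $\phi_y$ is the Harish-Chandra restriction of $\phi_x$. An invariant distribution $D$ gives the system
\[\phi^D_x(g_x)=D(1_{gG_x^+})/\vol(G_x^+).\]

Systems form a finite-dimensional space $\cS$. We give it the product $\sum_x\langle\phi_x,\psi_x\rangle$, where $x$ runs over one point in each facet of $\overline C$. Applied at each $x$, the operators $\sP,\sR,\sE$ are orthogonal projectors of $\cS$. Taking adjoints gives
\begin{equation}\label{adj}
\sP\sR\cS=(\ker\sR\sP)^\perp,\qquad \sP\sE\cS=(\ker\sE\sP)^\perp,\qquad\sP\cS=(\ker\sP)^\perp.
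\end{equation}

\section{Invariant distributions with compact support}

\begin{proof}[Proof of Theorem \ref{red}]
Let $T_w=1_{IwI}$, with $w$ in the Iwahori--Weyl group and $\vol(I)=1$. Suppose that $D\in\cD_c$ vanishes on $\cH_0$ but not on $\cH$. Let $\Sigma$ be the set of $w$ of least length $\ell$ with $D(T_w)\neq0$.

If $w\in\Sigma$ and a simple reflection $s$ shortens $w$ on either side, then $sws\in\Sigma$. Indeed, suppose $T_w=T_sT_{sw}$. Since $D$ is a trace, $D(T_{sw}T_s)\neq0$. So $T_{sw}T_s$ is not a combination of elements of length less than $\ell$, and it must equal $T_{sws}$. The other side is symmetric.

The set $\Sigma$ induces finitely many isometries of $\cA$. We can therefore choose $(w,y)\in\Sigma\times\overline C$ with $|wy-y|$ minimal. The gradient of $z\mapsto|wz-z|^2$ at $y$ is $-2v$, where
\[v=(wy-y)+(w^{-1}y-y).\]
Suppose that a simple affine root $a$ vanishes at $y$ and decreases along $v$. Then $a(wy)<0$ or $a(w^{-1}y)<0$, so its reflection $s$ shortens $w$ on one side. Hence $(sws,y)$ is another minimising pair, and its vector is $sv$. This step lowers the number of positive roots at $y$ that decrease along $v$. After finitely many steps there is no such $a$, so $y+\varepsilon v\in\overline C$ for small $\varepsilon>0$. Minimality now forces $v=0$. Thus $w^{\pm1}y=y\pm\nu$ for some $\nu\in V$.

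If $wy=y$, then $IwI$ normalises $G_y$ and $T_w\in\cH_0$, a contradiction. So $wy\neq y$. Let $n$ represent $w$. By the Iwahori decomposition, every element of $IwI$ is conjugate to some $g=i^-i^+n$ with $i^\pm\in I\cap P_{\pm\nu}$. Then
\[g^{-1}y=i^-(y-\nu),\qquad y=i^-y,\qquad gy=i^-(y+\nu),\]
so $y$ is the midpoint of the non-trivial segment $[g^{-1}y,gy]$. A fixed point of $g$ would be equidistant from these three points, which is impossible because squared distance in $\cB$ is strictly convex. Hence $IwI$ contains no compact element. This gives $D(T_w)=0$, again a contradiction.
\end{proof}

\begin{cor}\label{emb}
The map $D\mapsto\sP\phi^D$ induces an injection of $\cD_{c,1}|_\cH$ into $\sP\cS$.
\end{cor}

\begin{proof}
Let $D\in\cD_{c,1}$. For $x\in\overline C$, let $\cH_x\subset\cH$ consist of the functions supported on $G_x$. A double coset $IwI$ that normalises $G_x$ either lies in $G_x$ or misses $G^1$. By Theorem \ref{red}, $D|_\cH=0$ if and only if $D$ vanishes on every $\cH_x$.

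Now $\cH_x$ is the Hecke algebra of $\GG_x$ relative to a Borel subgroup. The principal series characters restrict to the irreducible characters of $\cH_x$, and all other irreducible characters restrict to zero. So $D|_{\cH_x}=0$ if and only if $\sP\phi_x^D=0$.
\end{proof}

\section{Semisimple orbital integrals}

\subsection{Semisimple orbital integrals on $G$}

Let $T$ be a maximal unramified torus. Let $\cA_T\subset\cB$ be the set of Galois-fixed points in its apartment over $F_{nr}$. This is a non-empty affine space on which $T$ acts cocompactly. For $x\in\cA_T$, the group $K_T$ lies in $G_x$ and reduces to a maximal torus $\TT_x$ of $\GG_x$. Every maximal torus of $\GG_x$ arises in this way, from a torus $T$ that is unique up to $G_x^+$-conjugacy \cite[\S2]{D3}.

\begin{lemma}\label{fix}
If $g\in T$ has regular reduction, its fixed set in $\cB$ is $\cA_T$.
\end{lemma}

\begin{proof}
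The fixed set is convex and contains $\cA_T$. If it were larger, there would be $x\in\cA_T$ and a fixed point $y\notin\cA_T$ with $x\preceq y$. The parabolic subgroup $G_y/G_x^+$ contains the regular element $g_x$, hence contains $\TT_x$. So $y$ lies in the apartment of $T$ over $F_{nr}$, a contradiction.
\end{proof}

The centraliser of $g$ preserves $\cA_T$, so it is compact modulo $T$. We may therefore normalise the orbital integral as
\[J(g,f)=\int_{T\backslash G}f(h^{-1}gh)\,dh.\]
Let $\phi^g$ be its system.

\begin{prop}\label{tori}
The system $\sR\phi^g$ depends only on the class of $T$, and $\sP\phi^g=\sP\sR\phi^g$. Under \textup{(C1)}, the $\sR\phi^{g_T}$ form a basis of $\sR\cS$.
\end{prop}

\begin{proof}
Fix $x\in\cB$, and write $T^h=h^{-1}Th$. By Lemma \ref{fix}, $h^{-1}gh\in G_x$ if and only if $hx\in\cA_T$. Let $h$ run over the finitely many double cosets $ThG_x$ with this property, and put $v_h=\vol(T\backslash ThG_x)/\vol(G_x)>0$. For a combination $f$ of unipotent characters of $\GG_x$, formula \eqref{dl} gives
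\[\langle f,\phi^g_x\rangle=\frac{J(g,f)}{\vol(G_x)}=\sum_hv_hf\big((h^{-1}gh)_x\big)=\sum_hv_h\langle f,R_{\TT^h_x}\rangle.\]
So the projection of $\phi^g_x$ onto the span of the unipotent characters is
\begin{equation}\label{sum}
\sum_hv_hR_{\TT_x^h}.
\end{equation}
It lies in $\im\sR$ and does not involve $g$. This proves the first sentence.

For a system $\phi$ and $x\in\cA_T$, put $a_\phi(T)=\langle\phi_x,R_{\TT_x}\rangle$. By \eqref{sys}, adjunction and transitivity of induction, this number is locally constant in $x$, hence independent of $x$. Thus $a_\phi$ is a function on classes of maximal unramified tori, and it vanishes exactly when $\sR\phi=0$. By \eqref{sum} and the orthogonality of the $R_\TT$, we have $a_{\phi^{g_T}}(T')\neq0$ if and only if $T'$ is conjugate to $T$. The second sentence follows.
\end{proof}

\begin{prop}\label{fourier}
Let $\GG$ be a connected reductive $k$-group with no factor of type $E_7$, $E_8$, ${}^2D_n$ $(n\geq4)$ or ${}^2E_6$. Then $\sR$ is injective on $\im\sP$.
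\end{prop}

We prove this in the next subsection.

\begin{proof}[Proof of Theorem \ref{ss}]
Part (a) follows from Corollary \ref{emb} and Proposition \ref{tori}. In (b), the $\sP\phi^{g_T}$ span $\sP\sR\cS$. This space equals $\sP\cS$ by Proposition \ref{fourier} and \eqref{adj}, so Corollary \ref{emb} gives the spanning statement.

If $G$ is split, so is each $\GG_x$. Then $\im\sP$ and $\im\sR$ have the same dimension on $\GG_x$, namely the number of classes of its Weyl group. So $\sP$ is also injective on $\im\sR$, and the $\sP\sR\phi^{g_T}$ are independent.
\end{proof}

\subsection{Proof of the proposition}

The assertion depends only on the adjoint group, and it is preserved by products and Weil restriction. We may thus take $\GG$ absolutely simple.

We use Lusztig's multiplicity formula \cite[Theorem 4.23]{L1}, in the explicit form recalled case by case below; see also \cite[Chapter 13]{Ca}. The unipotent characters are divided into families. The space $\im\sR$ has an orthonormal basis of almost characters $R_\chi$, each lying in the span of a single family. So we can treat one family at a time.

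\medskip\noindent\emph{Small families.} A family with one element lies in $\im\sR$. This settles types $A_n$ and ${}^2A_n$. In a four-element family of $F_4$, $E_6$ or ${}^3D_4$, the orthogonal complement of the three $R_\chi$ is spanned by a vector with all coordinates $\pm\frac12$. One of the four characters is outside the principal series, so this vector is not in $\im\sP$.

\medskip\noindent\emph{Types $B_n$, $C_n$, $D_n$.} In a given family, the principal series characters and the $R_\chi$ are both indexed by the $z$-element subsets of a set with $2z+1$ elements. (In type $D_n$ the labels are the partitions of a set with $2z+2$ elements into two halves. One deletes a fixed element from the half containing it.) Up to the factor $2^{-z}$ and signs of rows and columns, the matrix of scalar products is
\[K=\big((-1)^{|M\cap N|}\big)_{|M|=|N|=z}.\]

Let $e_0,e_1$ be the standard basis of $\mathbb C^2$, and let $h=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Then $K$ is the diagonal block of $h^{\otimes(2z+1)}$ on the weight space of tensors with $z$ factors $e_1$. As a representation of $GL_2$, the tensor power is a sum of copies of $\det^{z-j}\otimes\,\mathrm{Sym}^{2j+1}$, for $0\leq j\leq z$. In each copy the weight space is the line through $e_0^{j+1}e_1^j$. So the eigenvalues of $K$ are $(-2)^{z-j}$ times the coefficient of $t^j$ in
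\[(1+t)^{j+1}(1-t)^j=(1+t)(1-t^2)^j.\]
That coefficient is $\pm\binom{j}{\lfloor j/2\rfloor}$. Hence $K$ is invertible.

\medskip\noindent\emph{The remaining families.} There is one in each of $G_2$, $E_6$ and $F_4$, attached to $\Gamma=S_3$, $S_3$ and $S_4$ respectively. Its labels are the classes of pairs $(a,\sigma)$, where $a\in\Gamma$ and $\sigma$ is an irreducible character of the centraliser $Z(a)$. View $(a,\sigma)$ as the invariant function on commuting pairs that is supported over the class of $a$ and satisfies $f(a,b)=\sigma(b)$. Lusztig's pairing is then
\[\{f,f'\}=|\Gamma|^{-1}\sum_{ab=ba}f(a,b)\overline{f'(b,a)}.\]
The principal series characters and the $R_\chi$ have the same labels, which we call \emph{allowed}, and their scalar products are given by this pairing. The allowed labels are those with $\sigma(a)=\sigma(1)$, except for $(1,\sgn)$ in $G_2$ and $F_4$, and $(d,\eta)$ in $F_4$. Here $d=(12)(34)$, and $\eta$ is the linear character of the dihedral group $Z(d)$ whose kernel is cyclic of order four.

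Let $f$ correspond to an element of $\im\sP\cap\ker\sR$. Each row $f(a,\cdot)$ is a combination of allowed characters, and each column $f(\cdot,b)$ is orthogonal to the allowed characters. In particular:
\begin{itemize}
\item $f(a,ab)=f(a,b)$;
\item $f(\cdot,1)=\kappa\sgn$ for a constant $\kappa$, and $\kappa=0$ in type $E_6$;
\item for $b$ not conjugate to $1$ or $d$, the column $f(\cdot,b)$ has sum zero on each coset of $\langle b\rangle$;
\item $f(a,d)+f(ad,d)$ is proportional to $\eta(a)$.
\end{itemize}
With $t=(12)$ and $c=(123)$, these conditions give
\[f(t,t)=-\kappa,\qquad f(c,\cdot)=\kappa,\qquad f(1,t)=\kappa,\qquad f(1,c)=-2\kappa.\]
For $S_3$ this determines $f$, which settles $E_6$. In $G_2$ the row $f(1,\cdot)$ is orthogonal to $\sgn$, so $(1-3-4)\kappa=0$ and $f=0$.

For $S_4$, put $t'=(34)$, $d'=(13)(24)$ and $r=(1324)$. We have $f(r,\cdot)=-\kappa$ and $f(d,d)=\kappa$. Evaluating column $d$ at $a=r$ shows that $f(a,d)+f(ad,d)=-2\kappa\eta(a)$ for all $a\in Z(d)$. Therefore
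\[f(1,d)=-3\kappa,\qquad f(d,d')=\kappa,\qquad f(t,t')=f(t,d)=\kappa.\]
Column $t$ now gives $f(d,t)=-\kappa$. Orthogonality of row $d$ to $\eta$ gives $f(d,r)=-\kappa$, and then column $r$ gives $f(1,r)=3\kappa$. All values of $f$ are now multiples of $\kappa$. Orthogonality of row $1$ to $\sgn$ reads $(1-6-9-16-18)\kappa=0$, so $f=0$. \qed

\medskip\noindent\textbf{Remark.} These matrices also occur in \cite[2.5]{LY}, where they are said, without proof, to be singular in types $B_{12}$ and $E_6$. The calculation above shows that they are invertible, in agreement with \cite{C}. For $z=3$, which first occurs in $B_{12}$, the eigenvalues of $K$ are $-3,4,4,-8$, with multiplicities $1,6,14,14$.

\section{Unipotent orbital integrals}

In Subsections 5.1--5.3 we assume that $p$ is good. For unipotent $u$, the distribution $J(u,\cdot)$ is integration against a positive invariant measure on the class of $u$. Its convergence is presupposed by the statement of the theorem; see \cite{Ra} in characteristic zero and \cite{McN} in positive characteristic.

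\subsection{Unipotent orbits and parahoric subgroups}

Fix a length function on the cocharacters of the algebraic group underlying $G$, invariant under conjugation and under the Galois group. It induces a scalar product on $V$, and compatible length functions for all the $\GG_x$ and their Levi subgroups. Cocharacters are allowed real coefficients.

For a cocharacter $\lambda$ and $r>0$, let $U_\lambda^{\geq r}$ and $U_\lambda^{>r}$ be generated by the root groups of $\lambda$-weight $\geq r$ and $>r$ respectively. Define $\UU_\lambda^{\geq r}$ and $\UU_\lambda^{>r}$ in the same way. For $x\in\cA$ and $\lambda\in V$, these are the images in $\GG_x$ of $G_x\cap U_\lambda^{\geq r}$ and $G_x\cap U_\lambda^{>r}$.

Let $\GG=\GG_x$. The \emph{level} of a unipotent element $u\in\GG$ is
\[\|u\|=\min\{|\lambda|:\lambda\text{ a $k$-cocharacter with }u\in\UU_\lambda^{\geq1}\}.\]
A cocharacter attaining this minimum is \emph{optimal} for $u$. Let $\fg=\bigoplus_i\fg_\lambda(i)$ be the weight decomposition of the Lie algebra. A cocharacter $\mu$ over $\overline k$ is optimal for a nilpotent $X\neq0$ if it is shortest subject to $X\in\bigoplus_{i\geq1}\fg_\mu(i)$. We quote two facts about $\fg$.
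\begin{itemize}
\item[(K)] The optimal cocharacters for $X$ all define the same parabolic subgroup, and each maximal torus of that subgroup contains exactly one of them \cite{Ke}. Hence, if $X$ is $k$-rational and is an eigenvector of a $k$-torus, some optimal $k$-cocharacter commutes with that torus.
\item[(G)] If $\lambda$ is optimal for $X$ and $X\in\fg_\lambda(1)$, then $2\lambda$ is associated with $X$ \cite[Theorem 21]{McN}. Consequently $[X,\fg_\lambda(i)]=\fg_\lambda(i+1)$ for $i\geq0$ (\cite[5.8]{Ja}, \cite[Theorem 2.3]{Pr}).
\end{itemize}
The last equality is proved under the standard hypotheses, which hold for some group with the same root system as $\GG$. We apply it only between sums of root spaces, where the choice of that group is immaterial.

The next proof combines the perturbation argument of Kirwan and Ness with successive approximation as in \cite{Ra}.

\begin{lemma}\label{opt}
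Let $\lambda\in V$ be optimal for $u\in\GG$.
\begin{itemize}
\item[(a)] Every element of $u\UU_\lambda^{>1}$ is conjugate to $u$.
\item[(b)] If $\nu\in V$ and $u\in\PP_\nu$, then $(\lambda,\nu)\geq0$. If $(\lambda,\nu)=0$, then $u$ is conjugate to its component in $\MM_\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $u\neq1$. Let $\xi$ be a $k$-cocharacter that commutes with $\lambda$ and is non-negative on the roots of $\lambda$-weight $1$ occurring in $u$. Then $u\in\UU_{\lambda+\varepsilon\xi}^{\geq1}$ for small $\varepsilon>0$, so optimality gives
\begin{equation}\label{pert}
(\lambda,\xi)\geq0.
\end{equation}
Taking $\xi=\nu$ proves the inequality in (b).

Now suppose $u\in\PP_\nu$ and $(\lambda,\nu)=0$. Put $\lambda'=\lambda+\varepsilon\nu$ with $\varepsilon>0$ small. We show that every element of $u\UU_{\lambda'}^{>1}$ is conjugate to $u$. This proves (b), since the coset contains the component of $u$ in $\MM_\nu$. The case $\nu=0$ is (a).

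For $r>0$ we have $\UU_{\lambda'}^{\geq r}/\UU_{\lambda'}^{>r}=\fg_{\lambda'}(r)$, and commutators induce the Lie bracket on these quotients. Let $X\in\fg_{\lambda'}(1)$ be the image of $u$. It has weight $1$ for $\lambda$ and weight $0$ for $\nu$. It is non-zero, for otherwise $\xi=N\nu-\lambda$ with $N$ large would contradict \eqref{pert}.

By (K), there is a $k$-cocharacter $\mu$ that is optimal for $X$ and commutes with $\lambda$ and $\nu$. Apply \eqref{pert} to $\xi=\mu-\lambda+N\nu$ with $N$ large. This gives $(\lambda,\mu)\geq|\lambda|^2$. Since $|\mu|\leq|\lambda|$, we get $\mu=\lambda$. Taking $\nu$-weight components in (G) now yields
\[[X,\fg_{\lambda'}(r-1)]=\fg_{\lambda'}(r)\qquad(r>1).\]
So for $r>1$, any element of $u\UU_{\lambda'}^{\geq r}$ can be moved into $u\UU_{\lambda'}^{>r}$ by conjugating it by an element of $\UU_{\lambda'}^{\geq r-1}$. After finitely many such steps it equals $u$.
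\end{proof}

\begin{lemma}\label{levi}
Let $\PP=\MM\UU$ be a parabolic subgroup of $\GG$, and let $u\in\PP$ be unipotent with component $u_0\in\MM$. Then $u_0$ has the same level in $\MM$ as in $\GG$. Moreover $\|u\|\geq\|u_0\|$, with equality only if $u$ is conjugate to $u_0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be optimal for $u$. The group $\PP\cap\PP_\lambda$ contains a maximal split torus of $\GG$. We may conjugate $\lambda$ by $\PP_\lambda$, the pair $(\MM,u_0)$ by $\UU$, and then everything by $\GG$. So we may assume that $\PP=\PP_\nu$ and $\MM=\MM_\nu$, with $\lambda,\nu\in V$.

Then $u_0\in\MM\cap\UU_\lambda^{\geq1}$, so the level of $u_0$ in $\MM$ is at most $\|u\|$. The case $u=u_0$ gives the first assertion. If equality holds, $\lambda$ is optimal for $u_0$ in $\MM$, hence orthogonal to the central cocharacter $\nu$. Now apply Lemma \ref{opt}(b).
\end{proof}

Let $\cS_n$ be the space of systems supported on unipotent elements of level at most $n$.

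\begin{lemma}\label{key}
Let $x\in\cA$, $\lambda\in V$ and $u\in G_x\cap U_\lambda^{\geq1}$. Suppose that $\lambda$ is optimal for $u_x$, and put $n=|\lambda|$. Then $\|u_y\|\leq n$ for every $y\in\cB$ fixed by $u$. If $\|u_y\|=n$ and $\phi\in\cS_n$, then $\phi_y(u_y)=0$ if and only if $\phi_x(u_x)=0$.
\end{lemma}

\begin{proof}
We are free to conjugate the pairs $(x,u)$ and $(y,u)$ separately. The Iwasawa decomposition gives $\cB=U_\lambda M_\lambda\cA$. Conjugating by $U_\lambda$, we replace the second pair by $(y,u')$, with $y\in M_\lambda\cA$ and $u'\in uU_\lambda^{>1}$. Any two points of $M_\lambda\cA$ lie in one $M_\lambda$-translate of $\cA$. Conjugating both pairs by $M_\lambda$, we may thus assume $x,y\in\cA$. Now $u'_y\in\UU_\lambda^{\geq1}$, which proves the inequality.

Suppose that equality holds, so that $\lambda$ is optimal for both $u_x$ and $u'_y$. Modulo $U_\lambda^{>1}$, write $u=\prod u_\alpha$ and $u'=\prod u'_\alpha$. Here $\alpha$ runs over the relative roots of $\lambda$-weight $1$, with $u_\alpha\in U_\alpha\cap G_x$ and $u'_\alpha\in U_\alpha\cap G_y$. We have $u_\alpha\equiv u'_\alpha$ modulo $U_{2\alpha}$. The groups $U_\alpha\cap G_x$ and $U_\alpha\cap G_y$ are nested, so one of $u_\alpha,u'_\alpha$ fixes both $x$ and $y$. By Lemma \ref{opt}(a), we may replace both $u$ and $u'$ by the product of these elements. So now $u=u'=\prod u_\alpha$, and every factor fixes the segment $[x,y]$.

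Write $y=x+\nu$. Then $u_x\in\PP_\nu$ and $u_y\in\PP_{-\nu}$. Lemma \ref{opt}(b), applied at both ends, gives $(\lambda,\nu)=0$. It then allows us to discard the factors with $\langle\alpha,\nu\rangle\neq0$ without changing the classes of $u_x$ and $u_y$. So we may assume $u\in M_\nu$.

Let $z\in[x,y]$, and let $z'=z\pm\varepsilon\nu$ be a nearby point of the segment. Then $\GG_{z'}$ is the Levi subgroup $\MM_\nu$ of $\GG_z$, and $u_{z'}=u_z$. By Lemma \ref{levi}, the level of $u_z$ is locally constant in $z$, hence equal to $n$ throughout. By \eqref{sys}, $\phi_{z'}(u_{z'})$ is the mean of $\phi_z$ on $u_z\UU_{\pm\nu}$. By Lemma \ref{levi} again, each element of this coset is conjugate to $u_z$ or has level greater than $n$. So $\phi_{z'}(u_{z'})$ is a positive multiple of $\phi_z(u_z)$. Whether $\phi_z(u_z)$ vanishes is therefore independent of $z\in[x,y]$.
\end{proof}

\begin{prop}\label{unip}
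The systems of the unipotent orbital integrals span $\sE\cS$.
\end{prop}

\begin{proof}
They lie in $\sE\cS$, because unipotent elements have unipotent reductions. Conversely, let $\phi\in\sE\cS$ be non-zero. Its support is a finite union of $G$-orbits of pairs consisting of a facet and a unipotent element of its reductive quotient. Choose a pair $(x,v)$ of maximal level $n$ in the support. We may assume that $x\in\cA$ and that some $\lambda\in V$ is optimal for $v$. Lift $v$ to $u\in G_x\cap U_\lambda^{\geq1}$, and let $\psi$ be the system of $J(u,\cdot)$.

By positivity, the support of $\psi$ consists exactly of the conjugates of the pairs $(y,u_y)$ with $y$ fixed by $u$. Hence $\psi_x(v)>0$, and $\psi\in\cS_n$ by Lemma \ref{key}. Choose $c$ so that $\phi-c\psi$ vanishes at $(x,v)$. By Lemma \ref{key}, it vanishes at every pair of level $n$ in the support of $\psi$. At the other pairs of level $n$ it agrees with $\phi$. So $\phi-c\psi$ lies in $\cS_n$ and has fewer orbits of level $n$ in its support than $\phi$. Only finitely many levels occur, and we conclude by induction.
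\end{proof}

\subsection{Comparison of kernels on finite groups}

\begin{lemma}\label{ker}
Let $\GG$ be a connected reductive $k$-group, and let $f\in\im\sP$.
\begin{itemize}
\item[(a)] If $\sE f=0$, then $\sR f=0$.
\item[(b)] The converse holds if $p$ is good and $\GG$ has no factor of type $E_7$ or $E_8$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\langle f,R_\TT\rangle=\langle f,\sum_\theta R_\TT(\theta)\rangle$, and the sum is supported on unipotent elements.

(b) This part is not needed for Theorem \ref{main}. As in Proposition \ref{fourier}, we may take $\GG$ adjoint and absolutely simple. By that proposition, only the types ${}^2D_n$ and ${}^2E_6$ remain.

Here we quote two results on character sheaves in good characteristic. First, the characteristic functions of the Frobenius-stable unipotent character sheaves form an orthogonal basis of the span of the unipotent characters, and those induced from a torus span $\im\sR$ \cite{Sh}. Second, in these types each of the others is a summand of a complex induced from a cuspidal character sheaf of a Levi subgroup of type $D_{4m^2}$ or $E_6$, and the support of that cuspidal sheaf contains no unipotent element (\cite{L2}; see the appendix of \cite{DLM}). Induction preserves the last property. So a combination of unipotent characters orthogonal to $\im\sR$ vanishes on unipotent elements.
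\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fourier} and Lemma \ref{ker}(a), $\ker\sE\sP=\ker\sP$. So $\sP\sE\cS=\sP\cS$ by \eqref{adj}. For $D\in\cD_{c,1}$, Proposition \ref{unip} then gives a combination $J$ of unipotent orbital integrals with $\sP\phi^J=\sP\phi^D$. By Corollary \ref{emb}, $J$ and $D$ agree on $\cH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wald}]
Under the injection of Corollary \ref{emb}, the two spans become $\sP\sE\cS$ and $\sP\sR\cS$, by Propositions \ref{unip} and \ref{tori}. These are equal by Lemma \ref{ker} and \eqref{adj}.
\end{proof}

\subsection{Necessity of (C3)}

\begin{proof}[Proof of Proposition \ref{false}]
Let $G'$ be a factor of the adjoint group violating (C3). Choose $x\in\overline C$ that is hyperspecial in this factor and interior to the alcove in all the others. Up to its centre and Weil restriction, $\GG_x$ is of type ${}^2D_n$ or ${}^2E_6$.

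Both types have a family of four characters, all in the principal series, whose span contains only three $R_\chi$ \cite[13.8, 13.9]{Ca}. For ${}^2D_n$, take the symbols with entries $0,1,2,n-1$. For ${}^2E_6$, take either four-element family. So there is a non-zero $\varphi\in\im\sP$ with $\sR\varphi=0$. If $p$ is good, then $\sE\varphi=0$ as well, by Lemma \ref{ker}(b).

Averaging over conjugation maps $\cH_x$ onto $\im\sP$. Choose $f\in\cH_x$ with average $\overline\varphi$. Then $D(f)=\vol(G_x)\langle\phi_x^D,\varphi\rangle$ for every invariant distribution $D$. This vanishes for the orbital integrals of elements of regular reduction, by Proposition \ref{tori}. For good $p$ it also vanishes for the unipotent ones. It remains to find $D\in\cD_{c,1}$ with $D(f)\neq0$.

Let $\cH'$ be the Iwahori--Hecke algebra of $G'$, with extended affine Weyl group $\Lambda\rtimes W_0$. The Iwahori--Matsumoto presentation gives a homomorphism $\cH\to\cH'$, under which $T_s\mapsto\vol(IsI)$ for the simple reflections of the other factors. It identifies $\cH_x$ with the subalgebra attached to $W_0$.

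The cocentre of an algebra is its quotient by the span of commutators. That of $\cH_x$ is spanned by one $T_w$ of minimal length in each class of $W_0$ \cite{GP}. These $w$ lie in distinct classes of $\Lambda\rtimes W_0$, and still have minimal length there \cite{HN}. By \cite[Theorem 1.2]{CH}, such elements $T_w$ are independent in the cocentre of $\cH'$. Since $\varphi\neq0$, the class of $f$ is non-zero in the cocentre of $\cH_x$, hence also in that of $\cH'$.

By the density theorem \cite[Theorem 1.3]{CH}, $f$ has non-zero trace on some finite-dimensional $\cH'$-module. As an $\cH$-module, this is the space of $I$-fixed vectors of an admissible representation $\pi$ of $G$ \cite{Bo}. The union of the parahoric subgroups is invariant, open and closed. Let $D$ be the character of $\pi$ multiplied by the characteristic function of this union. Then $D\in\cD_{c,1}$ and $D(f)\neq0$.
\end{proof}

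\noindent\textbf{Remark.} The error in \cite[\S4.2]{C} is a count of rows. In type ${}^2D_n$, a subset and its complement label the same $R_\chi$ up to sign, but are counted separately. In type ${}^2E_6$, only three rows of the $4\times4$ matrix used there come from Deligne--Lusztig characters.

\end{document}
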